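# Nearly bent S-boxes with almost as many outputs as inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ be even. An S-box with $n$ input bits and $m$ output bits has nonlinearity at most $2^{n-1}-2^{n/2-1}$, and Nyberg proved that equality is impossible for $m>n/2$. In that range the best known value has been $2^{n-1}-2^{n/2}$, the nonlinearity of the inverse function. We exceed this value with explicit balanced S-boxes that have as many as $n-3$ outputs. We also show that, for almost all even $n$, the upper bound is asymptotically tight in its second term whenever $n-m\to\infty$, however slowly. The S-boxes can be given optimal algebraic degree, and there are doubly exponentially many CCZ-inequivalent ones. When $2^{n-m}/n\to\infty$, their differential uniformity can be made asymptotically optimal as well.

## 1. Introduction

An *$(n,m)$-function* is a map $F:\mathbb F_2^n\to\mathbb F_2^m$. Its *components* are the Boolean functions $b\cdot F$ with $b\ne0$. Its Walsh transform, linearity and differential uniformity are

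$$W_F(a,b)=\sum_x(-1)^{a\cdot x+b\cdot F(x)},\qquad \mathcal L(F)=\max_{a,\ b\neq0}|W_F(a,b)|,$$

$$\delta(F)=\max_{\alpha\ne0,\ \beta}\#\{x:F(x)+F(x+\alpha)=\beta\}.$$

The *nonlinearity* of $F$ is $2^{n-1}-\mathcal L(F)/2$. We call $F$ *balanced* if it takes every value equally often. A balanced function with $n\geq 2$ has algebraic degree at most $n-1$. A good S-box is balanced, has high degree, and has small $\mathcal L$ and $\delta$.

Qu, Tan, Li and Gong [1] constructed doubly exponentially many inequivalent differentially 4-uniform permutations in even dimension. They measured them against the "known maximal nonlinearity" $2^{n-1}-2^{n/2}$ of the inverse function, and asked whether any new one reaches it. Behind that question is a basic one: is this value a true limit, and how nonlinear can an S-box with many outputs be? Equivalently, what is

$$\Lambda(n,m)=2^{-n/2}\min_F\mathcal L(F),$$

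where the minimum is over all $(n,m)$-functions? Deleting output bits shows that $\Lambda(n,m)$ is nondecreasing in $m$.

### Previous results

Let $n$ be even.

* Parseval's identity gives the covering radius bound $\Lambda(n,m)\ge1$. Nyberg [2] proved that equality holds if and only if $m\le n/2$.
* The Sidelnikov–Chabaud–Vaudenay bound [4] gives $\Lambda(n,n)\ge\sqrt2$.
* The inverse function gives $\Lambda(n,m)\le2$ for all $m\le n$ [3, 5]. Other constructions, such as [6, 7], match this value.

To my knowledge, no construction with $\mathcal L(F)<2\cdot2^{n/2}$ was known for any $m>n/2$. See [8, 9, 10] for bounds and background, and [11, Lemma 3.4] for a recent quantitative form of Nyberg's argument. Thus $\Lambda(n,m)$ was known only up to a factor of 2 in the range $n/2<m<n$.

In the same range, Nyberg's theorem gives $\delta(F)\ge2^{n-m}+2$, while deleting outputs of an APN function gives $\delta(F)\le2^{n-m+1}$. Carlet, Chen and Qu [12] studied how to improve this, and attained Nyberg's bound for $(2m-1,m)$-functions.

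### New results

Throughout, $k\ge3$, $d\geq3$ is odd, and

$$m=dk,\qquad n=m+k,\qquad r=2^k,\qquad q=2^m,\qquad K=\mathbb F_r\subset E=\mathbb F_q .$$

So $n$ can be any multiple of $2k$ with $n\ge4k$. For a map $G:E\to E$, define the $(n,n-k)$-function $F_G:K\times E\to E$ by

$$F_G(t,z)=\begin{cases} z^{r+1}/t & \text{if } t\ne0,\\ G(z)&\text{if } t=0.\end{cases}\tag{1}$$

**Theorem 1.**

(a) *Let $G(z)=z^{-2}$, with $G(0)=0$. Then $F_G$ is balanced, all its components have degree $n-1$, and*

$$\mathcal L(F_G)\le\bigl(1+2^{1-k/2}\bigr)2^{n/2}+1<2\cdot 2^{n/2},$$

$$\delta(F_G)\le2^k+2+2\min\{2^k+2,\ 3^d\}.$$

(b) *Let $k$ be odd and $G(z)=z^3$. Then $F_G$ is balanced, and*

$$\mathcal L(F_G)\le\bigl(1+2^{(1-k)/2}\bigr)2^{n/2},\qquad \delta(F_G)\le3\cdot2^k.$$

**Corollary 2.**

(i) *Let $n\geq12$. Then $\Lambda(n,n-3)\le3/2$ if $6\mid n$, and $\Lambda(n,n-4)\le 3/2$ if $8\mid n$.*

(ii) *If $n\ge12$ is even and $n/2$ is not prime, then $\Lambda(n,\ell)<2$ for all $\ell\le3n/4$.*

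(iii) *Let $\varepsilon>0$, and let $g(n)\to\infty$ arbitrarily slowly. For all even $n$ outside a set of density zero,*

$$1\le\Lambda(n,\ell)\le1+\varepsilon\qquad\text{for every }\ell\le n-g(n).$$

*All these upper bounds are achieved by explicit balanced functions.*

Part (iii) determines $\Lambda$ asymptotically in essentially the whole range left open by Nyberg's theorem. Exact bentness stops at $n/2$ outputs, but approximate bentness persists up to $n-g(n)$ outputs. By [4], it cannot persist up to $n$ outputs.

The table lists some small cases, in terms of linearity.

| $(n,m)$ | Parseval bound | Theorem 1 | Previous best |
|---|---|---|---|
| (12, 9) | 64 | 96 | 128 |
| (16, 12) | 256 | 384 | 512 |
| (18, 15) | 512 | 768 | 1024 |
| (20, 15) | 1024 | 1280 | 2048 |
| (28, 21) | 16384 | 18432 | 32768 |

Taking $d=3$ in Theorem 1(a) gives explicit $(n,3n/4)$-functions with $\mathcal L=(1+O(2^{-n/8}))2^{n/2}$ and $\delta\le2^{n/4}+56$. Both parameters are asymptotically optimal. The same can be achieved with far more outputs.

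**Theorem 3.** *Let $G$ be a uniformly random permutation of $E$. With probability tending to 1 as $n\to\infty$, uniformly in $k$, the function $F_G$ is balanced, has degree $n-1$, and satisfies*

$$\mathcal L(F_G)\le\Bigl(1+3\sqrt{m/2^k}\Bigr)2^{n/2},\qquad \delta(F_G)\le2^k+2m.$$

*In particular, if $2^k/n\to\infty$, both parameters are within a factor $1+o(1)$ of the lower bounds $2^{n/2}$ and $2^k$.*

Finally we prove a counterpart of the counting theorem of [1], for functions strictly more nonlinear than the inverse function. Two functions are *CCZ-equivalent* if an affine permutation of $\mathbb F_2^{n+m}$ maps the graph of one to the graph of the other.

**Theorem 4.** *Fix $k\ge3$. For every sufficiently large multiple $n$ of $2k$, there are at least $2^{2^m/m^2}$ pairwise CCZ-inequivalent balanced $(n,n-k)$-functions $F$ of degree $n-1$ with*

$$\mathcal L(F)\le\bigl(1+\tfrac52\,2^{-k/2}\bigr)2^{n/2}<2\cdot2^{n/2},\qquad\delta(F)\le5\cdot2^k+14.$$

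**What is not proved.** The results do not cover $n-2$, $n-1$ or $n$ outputs. In particular, whether a permutation in even dimension can be more nonlinear than the inverse function remains open. They give no improvement when $n=8$ or $n$ is twice a prime. For fixed $k$ and large $n$, our bounds on $\delta$ are constant but exceed the value $2^{k+1}$ of a truncated APN function.

**Credit for the ingredients.** The exponential sum in Lemma 5 is classical and goes back to Gold [13]. Concatenating functions with disjoint Walsh supports is a standard technique for a single Boolean function [14, 15]. Filling one exceptional subspace with a smaller balanced function is Dobbertin's idea [16]. Products $\varphi(t)z^{-1}$ were studied in [12] for their differential uniformity. The observation that drives this paper is that the $2^k-1$ nonzero $K$-multiples of $z^{r+1}$ have disjoint Walsh supports *in all components simultaneously*.

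## 2. The Walsh transform

Write $\operatorname{Tr}_E$ and $\operatorname{Tr}_K$ for the absolute traces, and $T:E\to K$ for the relative trace. Put $\chi(x)=(-1)^{\operatorname{Tr}_E(x)}$. We use the trace forms as inner products on $E$ and $K$.

Since $d$ is odd, the following hold.

* We have $T(1)=1$.
* The solutions of $h^{r^2}=h$ in $E$ are exactly the elements of $K$.
* The map $z\mapsto z^{r+1}$ permutes $E$. Indeed, $r^d-1\equiv-2\pmod{r+1}$ and $r+1$ is odd, so $\gcd(r+1,q-1)=1$.

Also $s^{r+1}=s^2$ for $s\in K$. These facts, and the next lemma, hold for every $k\ge1$.

**Lemma 5.** *Let $a\in E$, $b\in E^*$ and $t\in K^*$. Write $b=\gamma^{r+1}$ with $\gamma\in E^*$, and $t=s^2$ with $s\in K^*$. Then*

$$\sum_{z\in E}\chi\bigl(bz^{r+1}/t+az\bigr)=\begin{cases}\pm2^{(m+k)/2}&\text{if } s\,T(a/\gamma)=1,\\0&\text{otherwise.}\end{cases}$$

*In particular, for given $a$ and $b$, the sum is nonzero for at most one $t$.*

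*Proof.* We have $bz^{r+1}/t=(\gamma z/s)^{r+1}$. Substituting $x=\gamma z/s$ turns the sum into

$$S=\sum_{x\in E}\chi(x^{r+1}+ux),\qquad u=as/\gamma.$$

Squaring, and writing the second summation variable as $x+h$, gives

$$S^2=\sum_{h\in E}\chi(h^{r+1}+uh)\sum_{x\in E}\chi(x^rh+xh^r).$$

Since $\chi(x^rh+xh^r)=\chi\bigl(x^r(h+h^{r^2})\bigr)$, the inner sum equals $q$ if $h\in K$, and $0$ otherwise. For $h\in K$,

$$\operatorname{Tr}_E(h^{r+1}+uh)=\operatorname{Tr}_E(h^2+uh)=\operatorname{Tr}_E\bigl(h(1+u)\bigr)=\operatorname{Tr}_K\bigl(h(1+T(u))\bigr).$$

Hence $S^2=qr$ if $T(u)=1$, and $S=0$ otherwise. Finally, $T(u)=s\,T(a/\gamma)$. ∎

**Proposition 6.** *For every $G:E\to E$,*

$$\mathcal L(F_G)\le2^{n/2}+\mathcal L(G).$$

*Proof.* For $a_0\in K$, $a\in E$ and $b\in E^*$,

$$W_{F_G}\bigl((a_0,a),b\bigr)=W_G(a,b)+\sum_{t\in K^*}(-1)^{\operatorname{Tr}_K(a_0t)}\sum_{z\in E}\chi\bigl(bz^{r+1}/t+az\bigr).$$

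By Lemma 5, at most one $t$ contributes, and it contributes $\pm2^{n/2}$. ∎

The map $G$ has only $n-k$ input bits. So a $G$ that is merely as good as the inverse function adds a relative error of only about $2^{1-k/2}$.

## 3. Balance, degree and differential uniformity

**Proposition 7.** *If $G$ is a permutation, then $F_G$ is balanced. If in addition $\operatorname{Tr}_E(bG)$ has degree $m-1$, then $\operatorname{Tr}_E(bF_G)$ has degree $n-1$.*

*Proof.* For each $t$, the map $z\mapsto F_G(t,z)$ permutes $E$. So $F_G$ is balanced, and its components have degree at most $n-1$.

Write $t$ in binary coordinates $t_1,\dots,t_k$. In the algebraic normal form of $\operatorname{Tr}_E(bF_G)$, the coefficient of $t_1\cdots t_k$ is the following function of $z$:

$$\sum_{t\in K}\operatorname{Tr}_E\bigl(bF_G(t,z)\bigr)=\operatorname{Tr}_E\bigl(bG(z)\bigr).$$

Here we used $\sum_{t\in K^*}t^{-1}=0$. The degree is therefore at least $k+(m-1)=n-1$. ∎

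Define

$$\nu(G)=\max_{c\in K^*,\ \alpha,\beta\in E}\#\bigl\{z\in E:\ G(z)=c(z+\alpha)^{r+1}+\beta\bigr\}.$$

**Proposition 8.** *For every $G:E\to E$,*

$$\delta(F_G)\le\max\{\,r+\delta(G),\ \ r-2+2\nu(G)\,\}.$$

*Proof.* Fix $(\tau,\alpha)\ne(0,0)$ and $\beta\in E$. We count the solutions $(t,z)$ of

$$F_G(t,z)+F_G(t+\tau,z+\alpha)=\beta.\tag2$$

*Case $\tau=0$.* Then $\alpha\neq0$, and there are at most $\delta(G)$ solutions with $t=0$. For $t\ne0$, put $z=\alpha x$. Equation (2) becomes

$$x^r+x+1=t\beta/\alpha^{r+1}.$$

Applying $T$ gives $1=t\,T(\beta/\alpha^{r+1})$, which holds for at most one $t$. For that $t$ there are at most $r$ values of $x$. The total is at most $r+\delta(G)$.

*Case $\tau\ne0$.* First let $t\notin\{0,\tau\}$. Put $c=1/t$ and $c'=1/(t+\tau)$, which are distinct elements of $K^*$. The left side of (2) is

$$cz^{r+1}+c'(z+\alpha)^{r+1}=(c+c')\Bigl(z+\frac{c'\alpha}{c+c'}\Bigr)^{r+1}+\frac{cc'}{c+c'}\,\alpha^{r+1}.$$

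To check this identity, use $(z+\mu\alpha)^{r+1}=z^{r+1}+\mu(z^r\alpha+z\alpha^r)+\mu^2\alpha^{r+1}$ for $\mu\in K$. The right side permutes $E$ as a function of $z$. So each of these $r-2$ values of $t$ gives exactly one solution.

For $t=0$, equation (2) reads $G(z)=\tau^{-1}(z+\alpha)^{r+1}+\beta$, which has at most $\nu(G)$ solutions. The value $t=\tau$ gives the same equation after replacing $z$ by $z+\alpha$. The total is at most $r-2+2\nu(G)$. ∎

## 4. The explicit functions

Let $G_0(z)=z^{-2}$, with $G_0(0)=0$. It is the inverse function followed by the $\mathbb F_2$-linear bijection $y\mapsto y^2$. It therefore inherits these standard properties of the inverse function [3, 5]:

* $G_0$ is a permutation, and all its components have degree $m-1$;
* $\delta(G_0)\le4$;
* $\mathcal L(G_0)\le2\sqrt q+1$, by Weil's bound on Kloosterman sums.

We use the exponent $-2$ rather than $-1$ to obtain the second bound in the next lemma.

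**Lemma 9.** $\nu(G_0)\le\min\{r+4,\ 3^d+2\}$.

*Proof.* Fix $c\in K^*$ and $\alpha,\beta\in E$. Every nonzero solution of $G_0(z)=c(z+\alpha)^{r+1}+\beta$ satisfies

$$cz^2(z+\alpha)^{r+1}+\beta z^2+1=0.\tag3$$

This equation has degree $r+3$. Allowing for $z=0$ gives the first bound.

For the second bound, a solution $z\notin\{0,\alpha\}$ of (3) satisfies $z^r=R(z)$, where

$$R(X)=\alpha^r+\frac{1+\beta X^2}{cX^2(X+\alpha)}.$$

The numerator does not vanish at $0$, and it vanishes at $\alpha$ exactly when $\beta\alpha^2=1$. So the rational function $R$ has degree $e=3$ if $\beta\alpha^2\ne1$, and degree $e=2$ if $\beta\alpha^2=1$.

Let $R_i$ be obtained from $R$ by raising its coefficients to the power $r^i$. Then $z^{r^{i+1}}=R_i(z^{r^i})$, and hence

$$z=z^{r^d}=(R_{d-1}\circ\cdots\circ R_0)(z).$$

The composite has degree $e^d>1$, so it has at most $e^d+1$ fixed points.

It remains to allow for $z=0$ and $z=\alpha$. A nonzero $\alpha$ solves (3) only if $\beta\alpha^2=1$. So there are at most $3^d+2$ solutions when $e=3$, and at most $2^d+3\le3^d+2$ when $e=2$. ∎

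**Proof of Theorem 1.** (a) Proposition 7 gives the balance and the degrees. Proposition 6 gives

$$\mathcal L(F_{G_0})\le2^{n/2}+2^{m/2+1}+1=(1+2^{1-k/2})2^{n/2}+1.$$

This is less than $2\cdot2^{n/2}$, because $2^{1-k/2}<3/4$ and $n\ge12$. Proposition 8 and Lemma 9 give the bound on $\delta$.

(b) Here $m$ is odd, so $G(z)=z^3$ permutes $E$. Lemma 5, applied with $\mathbb F_2$ in place of $K$, gives $\mathcal L(G)=2^{(m+1)/2}$. The derivatives of $G$ in nonzero directions are polynomials of degree 2, so $\delta(G)=2$. The polynomial $c(z+\alpha)^{r+1}+z^3+\beta$ has degree $r+1$, so $\nu(G)\le r+1$. Now apply Propositions 6, 7 and 8. ∎

**Proof of Corollary 2.** Deleting output bits preserves balance and does not increase linearity.

(i) Use Theorem 1(b) with $k=3$, and Theorem 1(a) with $k=4$. In the second case the term $+1$ can be dropped, because Walsh coefficients are even.

(ii) Let $k$ be the largest proper divisor of the composite number $n/2\ge6$. Then $3\le k\le n/4$. So Theorem 1(a) applies and gives $n-k\ge3n/4$ outputs.

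(iii) Choose $J\ge3$ with $2^{1-J/2}\le\varepsilon/2$. Let $P$ be any finite set of primes that are at least $J$. Suppose that some $p\in P$ divides $n/2$, and that $n$ is large enough to ensure

$$g(n)\ge\max P,\qquad n\ge4\max P,\qquad 2^{-n/2}\le\varepsilon/2.$$

Then Theorem 1(a) with $k=p$ gives the claim for $n$. So the exceptional $n$ have upper density at most $\prod_{p\in P}(1-1/p)$ among the even integers. This product can be made arbitrarily small, since the sum of the reciprocals of the primes diverges. ∎

## 5. Proof of Theorem 3

Since $m\ge3n/4$, we may let $m\to\infty$. We show that each of four properties of the random permutation $G$ fails with probability $o(1)$.

**Linearity: $\mathcal L(G)\le3\sqrt{mq}$.** Let $b\ne0$. Then $W_G(0,b)=0$. For $a\neq0$, let $H_a=\{z:\chi(az)=1\}$. Then

$$W_G(a,b)=2\sum_{z\in H_a}\chi(bG(z)).$$

The last sum consists of $q/2$ samples, drawn without replacement from a $\pm1$ population with mean zero. By Hoeffding's inequality for such samples [17], its absolute value is at least $x$ with probability at most $2e^{-x^2/q}$. Take $x=\frac32\sqrt{mq}$ and sum over all $(a,b)$. The failure probability is at most $2\cdot4^me^{-9m/4}=o(1)$.

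**Intersections: $\nu(G)<m$.** Each map $z\mapsto c(z+\alpha)^{r+1}+\beta$ is a permutation. The probability that $G$ agrees with it in at least $m$ points is at most

$$\binom qm\frac{(q-m)!}{q!}=\frac1{m!}.$$

There are fewer than $q^3$ triples $(c,\alpha,\beta)$, and $q^3/m!=8^m/m!=o(1)$.

**Differential uniformity: $\delta(G)<2m$.** Fix $\alpha\ne0$ and $\beta$, and fix $m$ of the $q/2$ pairs $\{z,z+\alpha\}$. Reveal the values of $G$ one pair at a time. For a pair to satisfy $G(z)+G(z+\alpha)=\beta$, its second value must equal one prescribed element, while at least $q/2$ values remain available. So all $m$ pairs satisfy the equation with probability at most $(2/q)^m$. The failure probability is at most

$$q^2\binom{q/2}{m}(2/q)^m\le q^2/m!=o(1).$$

**Degree: some component of $G$ has degree $m-1$.** Fix a hyperplane $H\subset E$. Conditioning on all but one of the values of $G$ on $H$ shows that $\sum_{z\in H}G(z)=0$ with probability at most $2/q$. If the sum is nonzero, some component has odd weight on $H$, so its degree is at least $m-1$. Being balanced, it has degree exactly $m-1$.

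The theorem now follows from Propositions 6, 7 and 8, since $\sqrt{mq}=2^{n/2}\sqrt{m/2^k}$. ∎

## 6. Proof of Theorem 4

We apply the switching used in [1] to $G_0$. Partition $E$ into the $q/2$ pairs $\{y,y+1\}$. For a union $Y$ of such pairs, put

$$G_Y(z)=G_0(z)+\mathbf 1_Y\bigl(G_0(z)\bigr).$$

Each $G_Y$ is a permutation, and different sets $Y$ give different permutations.

Since $G_Y(z)\in G_0(z)+\{0,1\}$, we have $\delta(G_Y)\le2\delta(G_0)\le8$ and $\nu(G_Y)\le2\nu(G_0)\le2r+8$. The components of $G_Y$ with $\operatorname{Tr}_E(b)=0$ equal those of $G_0$. By Propositions 7 and 8, every $F_{G_Y}$ is therefore balanced, has degree $n-1$, and satisfies $\delta(F_{G_Y})\le5r+14$.

It remains to find many $Y$ with $\mathcal L(G_Y)\le\frac52\sqrt q$. Include each pair $\pi$ in $Y$ independently with probability $p=m^{-2}$, and let $\xi_\pi\in\{0,1\}$ record whether it is included. Only Walsh coefficients with $\operatorname{Tr}_E(b)=1$ can change. For these,

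$$W_{G_Y}(a,b)=\sum_\pi(1-2\xi_\pi)\,w_\pi,\qquad w_\pi=\sum_{z:\ G_0(z)\in\pi}\chi\bigl(az+bG_0(z)\bigr).$$

The mean is $(1-2p)W_{G_0}(a,b)$, of absolute value at most $2\sqrt q+1$. Since $|w_\pi|\le2$, the centered summands are independent, bounded by $M=4$, and have total variance at most $V=8pq$. Bernstein's inequality bounds the probability of a deviation of at least $x$ by

$$2\exp\Bigl(-\frac{x^2}{2V+2Mx/3}\Bigr).$$

For $x=\sqrt q/4$ and large $m$, this is at most $2e^{-m^2/272}$. There are fewer than $4^m$ pairs $(a,b)$. So with probability $1-o(1)$,

$$\mathcal L(G_Y)\le2\sqrt q+1+\tfrac14\sqrt q\le\tfrac52\sqrt q.$$

The expected number of pairs in $Y$ is $pq/2$, which tends to infinity. By Chebyshev's inequality, $Y$ contains at least $pq/4$ pairs with probability $1-o(1)$.

Thus, for large $m$, the sets $Y$ with both properties have total probability at least $1/2$. Each of them has probability at most $p^{pq/4}$. Their number is therefore at least

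$$\tfrac12\,p^{-pq/4}=\tfrac12\,m^{q/(2m^2)}.$$

By Proposition 6, each such $Y$ gives a function $F_{G_Y}$ with the required linearity.

Finally, the space $\mathbb F_2^{n+m}$ has fewer than $2^{(n+m)(n+m+1)}$ affine permutations. So a CCZ class contains at most $2^{O(m^2)}$ functions. For large $m$, the number of classes obtained is at least

$$2^{\,q\log_2m/(2m^2)-O(m^2)}\ge2^{q/m^2}.\qquad∎$$

## 7. A consequence for linear codes

The functions $a\cdot x+b\cdot F(x)+c$ form a binary linear code containing the Reed–Muller code $RM(1,n)$. If $\mathcal L(F)<2^n$, this code has dimension $n+m+1$ and minimum distance $2^{n-1}-\mathcal L(F)/2$.

For even $n\geq4$, the nonlinear Kerdock code has $2^{2n}$ words and minimum distance $2^{n-1}-2^{n/2-1}$ (see [10]). By Nyberg's theorem, a linear code that contains $RM(1,n)$ and has this distance has dimension at most $3n/2+1$. For every odd $k\geq3$ and every multiple $n\ge4k$ of $2k$, Theorem 1(b) gives a linear code containing $RM(1,n)$ with parameters

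$$\Bigl[\,2^n,\ \ 2n+1-k,\ \ \ge2^{n-1}-\bigl(1+2^{(1-k)/2}\bigr)2^{n/2-1}\Bigr].$$

So, for infinitely many $n$, relaxing the term $2^{n/2-1}$ by a factor $1+\varepsilon$ lets such a linear code come within a constant factor of the size of the Kerdock code. The constant depends only on $\varepsilon$.
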